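\documentclass[12pt,leqno,oneside,letterpaper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\title[Local maxima of injectivity radius via area]{The local maxima of maximal injectivity radius, by comparing areas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{theorem}

\newcommand\HH{\mathbb{H}^2}
\newcommand\Teich{\mathfrak{T}_{g,n}}
\newcommand\calt{\mathcal{T}}
\newcommand\bu{\mathbf{u}}
\newcommand\injrad{\mathit{injrad}}
\newcommand\maxi{\mathit{max}}
\DeclareMathOperator{\area}{area}

\begin{document}

\begin{abstract}
We give a short, elementary proof of DeBlois's description of the finite-area hyperbolic surfaces that locally maximize the radius of an embedded disk, and of the fact that they maximize it globally.
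\end{abstract}

\maketitle

Fix $g,n\geq 0$ with $2g-2+n>0$, and write $\Teich$ for the Teichm\"uller space of orientable hyperbolic surfaces that are complete, of finite area, and have genus $g$ and $n$ cusps. By a \textit{loop} at a point $x$ of $S\in\Teich$ we mean a non-constant geodesic arc from $x$ to itself. The shortest loops at $x$ have length $2\injrad_x(S)$, twice the \textit{injectivity radius} at $x$. As a function of $x$ this is continuous and tends to zero in each cusp, so it has a greatest value. We set $\maxi(S)=\max_{x\in S}\injrad_x(S)$.

Call $(S,x)$ \textit{equilateral} if all edges of its Delaunay tessellation have length $2\injrad_x(S)$ and all faces are triangles or monogons. (Section \ref{cells} recalls these terms.) Our purpose is to give a new proof of the following theorem of DeBlois \cite{DeB_locmax}.

\begin{theorem}\label{main}
A surface $S\in\Teich$ is a local maximum of $\maxi$ if and only if $(S,x)$ is equilateral for every $x\in S$ with $\injrad_x(S)=\maxi(S)$.
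\end{theorem}

The same proof yields its principal consequence, which had been conjectured by Agol.

\begin{corollary}\label{global}
If $\maxi$ has a local maximum at $S\in\Teich$, then it has a global maximum there.
\end{corollary}

We know of two earlier proofs. For the ``only if'' direction, DeBlois varies the edge lengths of a Delaunay triangulation along solutions of differential equations. The signs of their coefficients are found case by case, from the theory of cyclic and horocyclic polygons \cite{DeB_cyclic} and the structure of non-centered Voronoi edges \cite{DeB_Voronoi}. For the ``if'' direction he appeals to the sharp upper bound on $\maxi$ in \cite[Theorem 5.11]{DeB_Voronoi}, due to Bavard \cite{Bavard} for closed surfaces. He notes that one could instead prove separately that $\maxi$ attains its supremum. Gendulphe \cite{Gendulphe} computes the Hessians of loop lengths in shearing coordinates and applies Bavard's geometric Vorono\"i theory \cite{Bavard_Hermite}. His method gives more: it finds the other critical points, and it allows boundary and non-orientable surfaces.

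Here each direction is a single comparison of areas. Beyond classical hyperbolic geometry, we quote only the existence of the Delaunay tessellation, which the statement of the theorem presupposes. Section \ref{cells} refines this tessellation to one by triangles and monogons. Section \ref{lengthen} observes that in the coordinates $\log\cosh(d/2)$, where $d$ runs over the edge lengths, total area is strictly concave in each variable and increases when all variables increase equally. So if one edge is longer than it needs to be, we can lose area by changing that edge alone, and gain area by lengthening every edge. Between these two changes lies one that preserves area, and it gives a hyperbolic surface with larger injectivity radius (Proposition \ref{increase}).

Section \ref{bound} shows that a surface with larger injectivity radius than an equilateral one would have a Dirichlet polygon of too much area (Proposition \ref{upper}). The theorem and corollary follow at once.

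\subsection*{Acknowledgements}
Deforming $S$ through the edge lengths of a subdivided Delaunay tessellation is DeBlois's idea. Lemmas \ref{short}, \ref{refine} and \ref{glue} are versions of preliminary results in \cite{DeB_locmax}, and we prove them here. That paper also mentions an unpublished sketch by Agol of the upper bound, through cone surfaces, which we have not seen. A related rescaling of edge lengths that increases area appears in work of Izmestiev \cite{Izmestiev}. The estimate by caps in Section \ref{bound} is a classical device from circle packing, which we associate with L.~Fejes T\'oth \cite{FejesToth}. What we add is the concavity argument of Section \ref{lengthen} and the treatment of cusps in Section \ref{bound}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Triangles and monogons}\label{cells}
%%%%%%%%%%%%%%%%%%%%%%%%%%%

Throughout this section and the next we fix $S=\HH/\Gamma\in\Teich$ and $x\in S$. Put $r=\injrad_x(S)$, and let $X\subset\HH$ be the preimage of $x$. Thus $X$ is a $\Gamma$-orbit, and the least distance between two of its points is $2r$. Our first task is to cut $S$ into pieces that are determined by their edge lengths.

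A circle or horocycle is \textit{empty} if the open disk or horodisk it bounds misses $X$. The \textit{Delaunay cells} are the closed convex hulls of the non-empty sets $X\cap C$, for $C$ an empty circle or horocycle. By \cite[Theorem 6.23]{DeB_Delaunay} they form a locally finite, $\Gamma$-invariant polygonal decomposition of $\HH$ with vertex set $X$. For each parabolic fixed point of $\Gamma$ there is exactly one two-cell inscribed in a horocycle centered at that point, and it is invariant under the point's stabilizer. All other cells are compact and inscribed in circles. The projection of this decomposition to $S$ is the \textit{Delaunay tessellation of $(S,x)$}. Having one vertex, it has finitely many cells.

A \textit{monogon} is a face obtained by projecting the convex hull of one orbit in $X$ of a maximal parabolic subgroup of $\Gamma$. It is bounded by a single loop and contains a cusp. If the loop has length $d$, the monogon is made from the triangle in the upper half-plane with vertices $\infty$ and $\pm1+i/\sinh(d/2)$ by gluing the vertical sides with $z\mapsto z+2$. The two non-zero angles of this triangle equal the angle of parallelism $\delta$ of $d/2$, given by $\sin\delta=1/\cosh(d/2)$.

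\begin{lemma}\label{short}
If $p,q\in X$ are at distance $2r$, then the closed disk with diameter $pq$ meets $X$ only in $p$ and $q$. Consequently every shortest loop at $x$ is a Delaunay edge.
\end{lemma}

\begin{proof}
All points of this disk except $q$ are at distance less than $2r$ from $p$.
\end{proof}

\begin{lemma}\label{refine}
The Delaunay tessellation of $(S,x)$ has a subdivision $\calt$ into compact triangles and $n$ monogons, with the single vertex $x$ and with $l=6g-3+2n$ edges. If $(S,x)$ is not equilateral, then some edge of $\calt$ is longer than $2r$.
\end{lemma}

\begin{proof}
List the vertices of a non-compact two-cell in order along its horocycle as $p_i$, $i\in\mathbb{Z}$. A generator of its stabilizer acts by $p_i\mapsto p_{i+m}$ for some $m\geq1$. If $m>1$, the diagonals $p_{im}p_{(i+1)m}$ cut the cell into compact convex polygons and the convex hull of the orbit of $p_0$. Make these cuts $\Gamma$-equivariantly. Then triangulate all compact polygons equivariantly by diagonals, which is possible because their stabilizers are trivial. The result projects to $\calt$.

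If $\calt$ has $k$ triangles and $l$ edges, then $2l=3k+n$ and $1-l+k+n=2-2g$. This gives the value of $l$. If no edge is longer than $2r$, then all edges are Delaunay by Lemma \ref{short}. In that case $\calt$ is the Delaunay tessellation and $(S,x)$ is equilateral.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Lengthening the shortest loops}\label{lengthen}
%%%%%%%%%%%%%%%%%%%%%%%%%%%

This section proves Proposition \ref{increase}, which gives the ``only if'' direction of Theorem \ref{main}. We record a choice of lengths $d_1,\dots,d_l$ for the edges of $\calt$ by the vector
\[ \bu=(u_1,\dots,u_l),\qquad u_j=\log\cosh(d_j/2). \]
Note that $u_j$ increases with $d_j$. Let $\bu^0$ correspond to the lengths in $S$, and let $U$ be a ball about $\bu^0$ on which the lengths are positive and the sides of each triangle satisfy the strict triangle inequalities. For $\bu\in U$, build triangles and monogons with the prescribed edge lengths and glue them in the pattern of $\calt$. Call the result $S(\bu)$, its vertex $x(\bu)$, and its area $A(\bu)$. In general $x(\bu)$ is a cone point.

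\begin{lemma}\label{glue}
Suppose that $A(\bu)=A(\bu^0)$. Then $S(\bu)$, with the marking given by $\calt$, is a point of $\Teich$, and it tends to $S$ as $\bu\to\bu^0$. If moreover $\bu$ is close enough to $\bu^0$ and every edge of $S(\bu)$ is longer than $2r$, then $\injrad_{x(\bu)}(S(\bu))>r$.
\end{lemma}

\begin{proof}
The angle sum of a triangle or monogon is $\pi$ minus its area. So the total angle at $x(\bu)$ equals that at $x$, namely $2\pi$, and $S(\bu)$ is a smooth hyperbolic surface.

We claim that there are face-preserving $K$-bi-Lipschitz homeomorphisms $S\to S(\bu)$ with $K\to1$ as $\bu\to\bu^0$. Place each compact triangle in the hyperboloid model, with vertices depending continuously on $\bu$. Apply the linear map of $\mathbb{R}^3$ that takes the old vertices to the new ones, then project radially to the hyperboloid. This map tends to the identity in the $C^1$ sense. Its restriction to an edge depends only on the old and new lengths of that edge, so the maps on adjacent triangles agree.

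Use the same map on the edge of a monogon. In the half-plane picture of Section \ref{cells}, extend it by a Euclidean translation on the vertical ray above each point of the edge. The extension respects the gluing and has the form $\xi+i\eta\mapsto\phi(\xi)+i(\eta+h(\xi))$, where $\phi\to\mathrm{id}$ and $h\to0$ in $C^1[-1,1]$. Since $\eta$ is bounded away from $0$, its hyperbolic bi-Lipschitz constant tends to $1$. This proves the claim. Thus $S(\bu)$ is complete, and $S(\bu)\to S$ because a $K$-bi-Lipschitz map is $K^2$-quasiconformal.

As $X$ is discrete, Lemma \ref{short} gives $L>2r$ such that every loop at $x$ is either an edge of $\calt$ or has length at least $L$. Each non-trivial based homotopy class contains a unique loop, which minimizes length in the class. Hence every loop at $x(\bu)$ is either an edge or has length at least $L/K$. For $\bu$ near $\bu^0$ we have $L/K>2r$.
\end{proof}

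The next lemma is the reason for our choice of coordinates.

\begin{lemma}\label{concave}
On $U$, the smooth function $A$ is strictly concave in each variable separately, and strictly increasing in the direction $(1,\dots,1)$.
\end{lemma}

\begin{proof}
Let $\Delta\in(0,\pi)$ be the area of a face. Write $a,b,c>1$ for the values of $\cosh(d_j/2)=e^{u_j}$ on its sides, or just $a$ if it is a monogon. For a triangle and a monogon respectively,
\begin{equation}\label{euler}
\cos\frac{\Delta}{2}=\frac{a^2+b^2+c^2-1}{2abc}\qquad\text{and}\qquad\cos\frac{\Delta}{2}=\frac1a.
\end{equation}
The second formula holds because $\Delta=\pi-2\delta$. The first is a rewriting of the classical hyperbolic form of Euler's area formula (see \cite{FrenkelSu} or \cite[Remarks 2.3]{Walter}): a triangle with side lengths $d,d',d''$ has
\[ \cos\frac{\Delta}{2}=\frac{1+\cosh d+\cosh d'+\cosh d''}{4\cosh(d/2)\cosh(d'/2)\cosh(d''/2)}. \]

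The three sides of a triangle of $\calt$ are distinct edges. Otherwise, as $S$ is orientable, two of them would be folded together about their common corner, and the total angle at $x$ would be less than $\pi$. So we may vary $a=e^u$ with $b$ and $c$ fixed. Each right-hand side $f$ in (\ref{euler}) is then a linear combination of $e^u$ and $e^{-u}$, whence $f''=f>0$. Since $\arccos$ is concave and strictly decreasing on $(0,1)$, the area $\Delta=2\arccos f$ is strictly concave in $u$.

Adding $t$ to every $u_j$ multiplies $a$, $b$ and $c$ by $e^t$. At $t=0$, the derivatives of the two right-hand sides are
\[ \frac{3-a^2-b^2-c^2}{2abc}<0\qquad\text{and}\qquad-\frac1a<0, \]
so $\Delta$ strictly increases. Summing over the faces gives both assertions.
\end{proof}

\begin{proposition}\label{increase}
If $(S,x)$ is not equilateral, then every neighborhood of $S$ in $\Teich$ contains a surface $S'$ with $\maxi(S')>\injrad_x(S)$.
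\end{proposition}

\begin{proof}
Every edge of $\calt$ has length at least $2r$, and by Lemma \ref{refine} we may assume that the first is longer. Fix a small $\epsilon>0$ and put
\[ \bu^+=\bu^0+\epsilon(1,1,\dots,1),\qquad \bu^-=\bu^0\pm\epsilon(1,0,\dots,0). \]
By Lemma \ref{concave} we have $A(\bu^+)>A(\bu^0)$, and $A(\bu^-)<A(\bu^0)$ for at least one choice of the sign. With this choice, some $\bu$ in the open segment from $\bu^-$ to $\bu^+$ has $A(\bu)=A(\bu^0)$.

This point has $u_j>u^0_j$ for all $j\geq2$, and if $\epsilon$ is small its first edge is still longer than $2r$. So all edges of $S(\bu)$ are longer than $2r$. Since $\bu\to\bu^0$ as $\epsilon\to0$, Lemma \ref{glue} shows that we may take $S'=S(\bu)$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Bounding injectivity radius}\label{bound}
%%%%%%%%%%%%%%%%%%%%%%%%%%%

It remains to show that an equilateral pair cannot be improved upon. Given $(S,x)$, choose $o\in X$. The \textit{Dirichlet polygon} $D$ is the set of points at least as close to $o$ as to any other point of $X$. It is a convex fundamental domain for $\Gamma$, so its area is $2\pi(2g-2+n)$, and it contains the disk of radius $\injrad_x(S)$ about $o$.

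A finite or ideal point lies in the closure of $D$ exactly when the circle or horocycle centered there and passing through $o$ is empty. This gives the usual duality: each side of $D$ lies in the perpendicular bisector of a Delaunay edge at $o$, and the finite and ideal vertices of $D$ are the centers of the circles and horocycles circumscribing the Delaunay two-cells at $o$. In particular, $D$ has at most $2l$ sides by Lemma \ref{refine}, and it has at least one ideal vertex for each of the $n$ cusps.

\begin{proposition}\label{upper}
Suppose that $S_0\in\Teich$ and that $(S_0,x_0)$ is equilateral. Then $\injrad_x(S)\leq\injrad_{x_0}(S_0)$ for every $S\in\Teich$ and $x\in S$.
\end{proposition}

\begin{proof}
Put $r=\injrad_{x_0}(S_0)$ and suppose that $\injrad_x(S)>r$. Place the Dirichlet polygons $D_0$ of $(S_0,x_0)$ and $D$ of $(S,x)$ so that they have the same center $o$. Let $R>r$ be the circumradius of the equilateral triangle of side $2r$, and let $B_r\subset B_R$ be the closed disks of radii $r$ and $R$ about $o$. We will compare $D$ with $D_0$ separately inside and outside $B_R$.

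The Delaunay tessellation of $(S_0,x_0)$ needs no subdivision in Lemma \ref{refine}, so its lift has $2l$ edges at $o$, each of length $2r$. By Lemma \ref{short}, the midpoint of each is interior to a side of $D_0$. Thus $D_0$ has exactly $2l$ sides, and each touches $B_r$. Its finite vertices are centers of equilateral triangles of side $2r$, so they lie on $\partial B_R$. It has exactly $n$ ideal vertices, because each monogon has one corner.

\smallskip
\textit{Inside $B_R$.} A line tangent to $B_r$ cuts a cap off $B_R$, of area $\kappa>0$ say. No vertex of $D_0$ is interior to $B_R$, so each side of $D_0$ contains a whole chord of $B_R$, and the $2l$ caps cut off by these chords do not overlap. The polygon $D$ is bounded by at most $2l$ lines. Each is at distance more than $r$ from $o$, and so cuts off area less than $\kappa$. Therefore
\begin{equation}\label{inside}
\area(D\cap B_R)>\area(B_R)-2l\kappa=\area(D_0\cap B_R).
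\end{equation}

\textit{Outside $B_R$.} For an ideal point $v$, let $Q_v$ be the quadrilateral bounded by the two tangents from $v$ to $B_r$ and the radii to their points of tangency. Call $Q_v-B_R$ the \textit{spike} at $v$. The ray $ov$ divides it into two congruent halves. All spikes have the same area $s$ and subtend the same angle $\sigma$ at $o$.

The radii to its points of tangency with $B_r$ cut $D_0$ into quadrilaterals, one for each vertex. Those at finite vertices lie in $B_R$, and the other $n$ have the form $Q_v$. Hence $\area(D_0-B_R)=ns$.

Now $Q_v$ has two right angles, an ideal vertex, and an angle greater than $\sigma$ at $o$, so its area is less than $\pi-\sigma$. It contains both the spike and a sector of $B_R$ of angle $\sigma$, and the sector has area $\sigma(\cosh R-1)$. So $\sigma<\pi$ and
\begin{equation}\label{spike}
s<\pi-\sigma\cosh R.
\end{equation}

If $n>0$, the rays from $o$ to the ideal vertices of $D$ cut $\HH$ into at least $n$ sectors. We claim that $D-B_R$ has area at least $s$ in each of them. Let $\theta$ be the angle of such a sector. Being convex and containing $B_r$, the polygon $D$ contains the spike at each of its ideal vertices. If $\theta\geq\sigma$, the sector contains a half-spike along each of its bounding rays, and these do not overlap, so the claim holds. If $\theta<\sigma$, consider the triangle in $D$ spanned by $o$ and the two ideal vertices that bound the sector. It has area $\pi-\theta$, of which at most $\theta(\cosh R-1)$ lies in $B_R$. What remains has area at least $\pi-\theta\cosh R$, which exceeds $s$ by (\ref{spike}). This proves the claim, and so
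\begin{equation}\label{outside}
\area(D-B_R)\geq ns=\area(D_0-B_R).
\end{equation}
For $n=0$ this inequality is trivial.

\smallskip
Adding (\ref{inside}) and (\ref{outside}) gives $\area(D)>\area(D_0)$. But both areas equal $2\pi(2g-2+n)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} and Corollary \ref{global}]
If $S$ is a local maximum of $\maxi$ and $\injrad_x(S)=\maxi(S)$, then $(S,x)$ is equilateral by Proposition \ref{increase}. Conversely, suppose that $(S,x)$ is equilateral whenever $\injrad_x(S)=\maxi(S)$. There is at least one such $x$, so by Proposition \ref{upper} the surface $S$ is a global maximum of $\maxi$, and in particular a local one. This proves the theorem, and the two implications together prove the corollary.
\end{proof}

\end{document}
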